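\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\act}{\rightharpoonup}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lema]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lema]{Remark}

\begin{document}

\title[The antipode of a braided Hopf algebra]
{The order of the antipode of a braided Hopf algebra over a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The antipode of a finite dimensional Hopf algebra has finite order, bounded in
terms of the dimension. For braided Hopf algebras this is false in general, and
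the known bounds involve the Hopf algebra over which the braiding is realized.

We consider finite dimensional Hopf algebras in the category of Yetter--Drinfeld
modules over an arbitrary group, in any characteristic and with no semisimplicity
assumption. We prove that the eigenvalues of the antipode and of the braiding are
roots of unity, of order bounded in terms of the dimension alone. In positive
characteristic, or if the group acts completely reducibly, such a Hopf algebra is
a twist of one over a finite group. The proof uses a differential equation
satisfied by the inverse of the Hilbert series.
\end{abstract}

\maketitle

\section{Introduction}

Radford proved in 1976 that the antipode of a finite dimensional Hopf algebra $H$
has finite order \cite{R1}. By the Nichols--Zoeller theorem \cite{NZ}, this order
divides $4\dim H$. Classification problems lead to the same question for braided
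Hopf algebras, since a Hopf algebra with a projection onto a Hopf subalgebra $K$ is
the bosonization of a Hopf algebra $R$ in the category of Yetter--Drinfeld modules
over $K$ \cite{R2}.

Radford's formula for the fourth power of the antipode has a braided version
\cite{BKLT}. It contains a factor coming from the braiding, however, and the
antipode of $R$ can have infinite order already when $\dim R=4$; see Example
\ref{ex:hecke}. For $R$ and $K$ semisimple, the order was studied by Kashina
\cite{K} and by Etingof and Gelaki \cite{EG1}, who bounded it in terms of $K$. For
the braiding one has Vafa's theorem \cite{V}, which Etingof \cite{E} extended to
braided finite tensor categories. These results rely on the finiteness of the base,
and they give no bound when $\dim R$ is fixed and the base varies.

When $K$ is a group algebra there is evidence that $R$ itself restricts the
braiding. For Nichols algebras this is part of the theory of root systems
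\cite{HS}. At the other extreme, Sommerh\"auser \cite{So1,So2} proved in
characteristic zero that a commutative semisimple $R$ over a finite abelian group
$G$ has trivial braiding if $\dim R$ is prime to $|G|$. Neither method applies to
an arbitrary $R$. To our knowledge the following two questions have been open. Are
the eigenvalues of the antipode and of the braiding roots of unity when $G$ is
infinite? When $G$ is finite, are their orders bounded in terms of $\dim R$?

In this paper we answer both questions affirmatively, in Theorems \ref{thm:roots}
and \ref{thm:bound}. The second answer is deduced from the first, so infinite
groups are needed even for the statement about finite ones. We also show that $R$
is a twist of a braided Hopf algebra over a finite group, provided that in
characteristic zero the action is completely reducible. Our bound is not explicit,
and in characteristic zero we do not exclude Jordan blocks for actions which are
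not completely reducible; see Remark \ref{rem:open}.

The tools are developed in Section \ref{sec:rotation}. There we use the rotation
operators from the theory of Frobenius--Schur indicators \cite{KSZ,NS}. We apply
them to tensor powers of the regular module, as in the proof of Cauchy's theorem in
\cite{KSZ}, and we take determinants, as in \cite{V,EG1,E}. This gives a second
order differential equation for the inverse of the Hilbert series of $R$, similar
to the one satisfied by the Weyl denominator. We then use the Newton polytope of
the series to show that all the coefficients of the equation vanish. The last
section contains the main results.

\section{Preliminaries}

\subsection{Conventions}
The field $\Bbbk$ is algebraically closed, of any characteristic. Our general
references are \cite{AS,HS}. An operator on a finite dimensional space is
\emph{quasi-unipotent} if its eigenvalues are roots of unity. We write the
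$\Q$-vector space $\Bbbk^\times\ot_\Z\Q$ additively and denote by $[\lambda]$ the
class of $\lambda\in\Bbbk^\times$. The map $\lambda\mapsto[\lambda]$ is onto, and
its kernel is the group of roots of unity.

A Yetter--Drinfeld module over a group $G$ is a $G$-module
$V=\bigoplus_{g\in G}V_g$ with $h\cdot V_g=V_{hgh^{-1}}$. The elements of $V_g$
have \emph{degree} $g$, and the \emph{support} of $V$ is the set of $g$ with
$V_g\neq0$. For $v\in V_g$, put
\[
c(v\ot w)=g\cdot w\ot v,\qquad \theta(v)=g\cdot v .
\]
Then $c$ is the braiding, and $\theta$ is a natural automorphism satisfying
\begin{equation}\label{eq:balance}
\theta_{V\ot V}=c^2(\theta_V\ot\theta_V).
\end{equation}

A \emph{braided Hopf algebra over $G$} is a Hopf algebra in this braided category.
From now on $R$ is a finite dimensional braided Hopf algebra over $G$. We write
$x\mapsto x^{(1)}\ot x^{(2)}$ for its coproduct, $S$ for its antipode and $R^+$ for
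the kernel of its counit. The antipode is bijective \cite{T1}.

\subsection{Bosonization}
The bosonization $H=R\#\Bbbk G$ is an ordinary Hopf algebra. It is spanned by the
products $xg$ with $x\in R$, $g\in G$, and $gxg^{-1}=g\cdot x$. The elements of $G$
are grouplike, and for $x\in R_g$
\[
\Delta_H(x)=x^{(1)}\deg(x^{(2)})\ot x^{(2)},\qquad S_H(x)=g^{-1}S(x).
\]
In particular $S_H$ is bijective. The Hopf algebra map $\pi:H\to\Bbbk G$,
$\pi(xg)=\e(x)g$, satisfies
\begin{equation}\label{eq:pi}
(\id\ot\pi)\Delta_H(x)=x\ot1,\qquad (\pi\ot\id)\Delta_H(x)=g\ot x
\qquad (x\in R_g).
\end{equation}
The Hopf algebra automorphism $S_H^2$ fixes $G$ and restricts on $R$ to
\begin{equation}\label{eq:gamma}
\gamma=\theta^{-1}S^2 .
\end{equation}
Thus $\gamma$ is an automorphism of the braided Hopf algebra $R$; in particular it
preserves degrees and commutes with $G$. We let it act diagonally on $R^{\ot k}$.

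The formula $(xg)\act v=x(g\cdot v)$ makes $R$ an $H$-module. Hence each
$R^{\ot k}$ is an $H$-module through $\Delta_H$. Here $G$ acts diagonally, and for
$g,h\in G$, $b\in H$ and $w\in R^{\ot k}$ we have
\begin{equation}\label{eq:module}
R_h\act(R^{\ot k})_g\subseteq(R^{\ot k})_{hg},\qquad
\gamma(b\act w)=S_H^2(b)\act\gamma(w).
\end{equation}

\subsection{Weights}\label{subsec:weights}
Replacing $G$ by the subgroup generated by the support $T$ of $R$ changes none of
the operators $S$, $c$, $\theta$, $\gamma$. In this subsection and in Section
\ref{sec:rotation} we assume that $T$ generates $G$.

The center $Z$ of $G$ is then the kernel of the conjugation action on the finite
set $T$, so it has finite index, say $n$. By a theorem of Schur
\cite[10.1.3]{Ro}, the map $g\mapsto g^n$ is a homomorphism from $G$ to $Z$.

Let $\Gamma$ be the direct product of $Z$ and an infinite cyclic group, whose
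generator acts as $\gamma$ and is also denoted by $\gamma$. Let
$\widehat\Gamma=\operatorname{Hom}(\Gamma,\Bbbk^\times)$. The abelian group
$\Gamma$ acts on $(R^{\ot k})_g$, which is therefore the direct sum of generalized
eigenspaces $(R^{\ot k})_g^\xi$, $\xi\in\widehat\Gamma$. We say that the elements
of $(R^{\ot k})_g^\xi$ have \emph{weight}
\[
[g^n,\xi]\in(Z\times\widehat\Gamma)\ot_\Z\Q ,
\]
where the brackets again denote the class. Let $R^{\ot k}(a)$ be the sum of the
spaces $(R^{\ot k})_g^\xi$ of weight $a$.

Weights add under tensor products, because $g\mapsto g^n$ is a homomorphism. They
are preserved by $G$. They are also preserved by every linear map between tensor
powers of $R$ which preserves degrees and commutes with $\Gamma$, in particular by
the structure maps of $R$.

The weights occurring in $R$ generate a lattice $\Lambda$, which we identify with
$\Z^s$. The \emph{Hilbert series} of $R$ is
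\[
r=\sum_{a\in\Lambda}\dim R(a)\,t^a\ \in\ \Z[t_1^{\pm1},\dots,t_s^{\pm1}].
\]
The coefficient of $t^a$ in $r^k$ is $\dim R^{\ot k}(a)$. Finally, we define a
bilinear map $B$ and a linear map $L$ on $(Z\times\widehat\Gamma)\ot\Q$, with
values in $\Bbbk^\times\ot\Q$, by
\[
B([z,\xi],[z',\xi'])=\tfrac1n\,[\xi'(z)],\qquad L([z,\xi])=[\xi(\gamma)].
\]

\begin{lema}\label{lem:eigen}
If $\lambda$ is an eigenvalue of $\theta$ on $R^{\ot k}(a)$, then
$[\lambda]=B(a,a)$. If $\mu$ is an eigenvalue of $\gamma$ on $R^{\ot k}(a)$, then
$[\mu]=L(a)$.
\end{lema}

\begin{proof}
Both operators preserve $(R^{\ot k})_g^\xi$. On this space $\theta^n$ is the action
of $g^n\in Z$, whose only eigenvalue is $\xi(g^n)$. The only eigenvalue of $\gamma$
there is $\xi(\gamma)$.
\end{proof}

We will also need the following form of Dirichlet's unit theorem.

\begin{theorem}\label{thm:units}\cite[Chapter 2, \S7]{L}
If an integral domain is finitely generated as a $\Z$-algebra, then its group of
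units is finitely generated. \qed
\end{theorem}

\section{Rotations and the Hilbert series}\label{sec:rotation}

By \eqref{eq:gamma}, the operator $(\gamma\theta)^{-1}$ has the square root
$S^{-1}$ on $R$. In this section we construct a $k$-th root of it on
$R^{\ot(k-1)}$ for every $k\geq2$, and we use these roots to determine $B(a,a)$ and
$L(a)$. The first lemma is standard.

\begin{lema}\label{lem:free}
Let $U$ be an $H$-module. The map $\phi:R\ot U\to U$ given by
$\phi(x\ot u)=S(x)\act u$ satisfies $\phi(1\ot u)=u$, and its kernel is
$R^+\act(R\ot U)$.
\end{lema}

\begin{proof}
Let $\Psi(x\ot u)=x\act(1\ot u)=x^{(1)}\ot(x^{(2)}\act u)$. This map is bijective,
with inverse $x\ot u\mapsto x^{(1)}\ot(S(x^{(2)})\act u)$. Since
$\Psi(xy\ot u)=x\act\Psi(y\ot u)$, it carries $R^+\ot U$ onto $R^+\act(R\ot U)$.
Now $\phi=(\e\ot\id)\Psi^{-1}$.
\end{proof}

Let $k\geq2$ and $U=R^{\ot(k-1)}$. Define an operator $\rho$ on
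$R^{\ot k}=U\ot R=R\ot U$ and an operator $E_k$ on $U$ by
\[
\rho(u\ot v)=g^{-1}\cdot\bigl(\gamma^{-1}(v)\ot u\bigr),\qquad
E_k(u)=\phi\rho(1\ot u),
\]
for $u\in U$ and $v\in R_g$. For instance, $E_2=S^{-1}$.

\begin{prop}\label{prop:root}
The operator $E_k$ preserves weights, and $E_k^{\,k}=(\gamma\theta)^{-1}$ on
$R^{\ot(k-1)}$.
\end{prop}

\begin{proof}
The maps $\rho$, $\phi$ and $u\mapsto1\ot u$ preserve degrees and commute with $G$
and $\gamma$. Hence $E_k$ preserves weights. Let $v_i\in R_{g_i}$. By descending
induction on $j$, the operator $\rho^{k-j}$ sends $v_1\ot\cdots\ot v_k$ to
\[
(g_{j+1}\cdots g_k)^{-1}\cdot
\bigl(\gamma^{-1}(v_{j+1})\ot\cdots\ot\gamma^{-1}(v_k)\ot v_1\ot\cdots\ot v_j\bigr).
\]
For $j=0$ this says that $\rho^k=(\gamma\theta)^{-1}$ on $R^{\ot k}$.

We claim that $\rho$ preserves $\ker\phi=R^+\act R^{\ot k}$. Granting this, we have
$\phi\rho=E_k\phi$, since $w-1\ot\phi(w)\in\ker\phi$ for all $w$. Therefore
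$E_k^{\,k}(u)=\phi\rho^k(1\ot u)=(\gamma\theta)^{-1}(u)$, as required.

To prove the claim, write $M_H=M/H^+M$ for an $H$-module $M$, and let $H$ act on
$\Bbbk G$ by left multiplication through $\pi$. We use three facts.

$(a)$ The maps $m\mapsto m\ot1$ and $m\ot g\mapsto g^{-1}m$ induce inverse
isomorphisms between $M/R^+M$ and $(M\ot\Bbbk G)_H$. Indeed, $H$ is generated by
$R$ and $G$, the group acts diagonally, and $R$ acts on the first factor only, by
\eqref{eq:pi}.

$(b)$ The map $R\ot\Bbbk G\to\Bbbk G\ot R$ given by $v\ot g'\mapsto gg'\ot v$ for
$v\in R_g$ is $H$-linear. It commutes with $G$ because $h\cdot v$ has degree
$hgh^{-1}$. For $x\in R_h$, it sends $x\act(v\ot g')=xv\ot g'$ to $hgg'\ot xv$,
which equals $x\act(gg'\ot v)$ by \eqref{eq:pi}.

$(c)$ The map $m\ot v\mapsto\gamma^{-1}(v)\ot m$ induces a map
$(M\ot R)_H\to(R\ot M)_H$. Indeed, for any two modules, $(M\ot M')_H$ is the
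quotient of $M\ot M'$ by the relations $bm\ot m'=m\ot S_H(b)m'$, $b\in H$. By
\eqref{eq:module}, the image of $m\ot(S_H(b)\act v)$ is
$(S_H^{-1}(b)\act\gamma^{-1}(v))\ot m$. In $(R\ot M)_H$ this equals
$\gamma^{-1}(v)\ot bm$, which is the image of $bm\ot v$.

Applying $(a)$, $(b)$, $(c)$ and $(a)$ in turn, we get a well defined endomorphism
of $R^{\ot k}/(R^+\act R^{\ot k})$. For $u\in U$ and $v\in R_g$ it is given by
\begin{align*}
u\ot v&\longmapsto u\ot v\ot1\longmapsto u\ot g\ot v\\
&\longmapsto\gamma^{-1}(v)\ot u\ot g
\longmapsto g^{-1}\cdot\bigl(\gamma^{-1}(v)\ot u\bigr).
\end{align*}
So $\rho$ passes to the quotient, and the claim is proved.
\end{proof}

Let $f(a)=\sum_{i,j}q_{ij}a_ia_j+\sum_i l_ia_i$ be a polynomial with rational
coefficients. Put $\partial_i=t_i\,\partial/\partial t_i$ and
$D_f=f(\partial_1,\dots,\partial_s)$, so that $D_f(t^a)=f(a)t^a$. For a Laurent
polynomial $y\neq0$ over $\Q$ and $e\in\Z$, the Leibniz rule gives
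\begin{equation}\label{eq:leibniz}
D_f(y^e)=e\,y^{e-1}D_f(y)+e(e-1)\,y^{e-2}\sum_{i,j}q_{ij}\,\partial_iy\,\partial_jy .
\end{equation}
In particular $D_f(1/y)=y^{-3}P_f(y)$, where
\[
P_f(y)=2\sum_{i,j}q_{ij}\,\partial_iy\,\partial_jy-y\,D_f(y).
\]

The next result rests on the fact that all the operators $E_k$ are defined over one
finitely generated ring.

\begin{prop}\label{prop:pde}
Let $\ell:\Bbbk^\times\ot\Q\to\Q$ be a linear form, and let
$f(a)=\ell\bigl(B(a,a)+L(a)\bigr)$ for $a\in\Lambda\ot\Q$. Then $D_f(1/r)=0$.
\end{prop}

\begin{proof}
Choose a basis of $R$ which is a union of bases of the spaces $R_g^\xi$. Let
$A\subseteq\Bbbk$ be the subring generated by the structure constants of the unit,
product, coproduct and antipode, and by the matrix entries of $\gamma^{\pm1}$ and
of $g^{\pm1}$ for $g\in T$. By Theorem \ref{thm:units}, the group $A^\times$ is
finitely generated. Multiplying $\ell$ by a positive integer, we may thus assume
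that $\ell([\lambda])\in\Z$ for all $\lambda\in A^\times$ and that $f$ has integer
coefficients.

Since $T$ generates $G$, every element of $G$ acts by a matrix over $A$. Hence, in
the tensor basis, $E_k$ and its inverse $E_k^{\,k-1}\gamma\theta$ have entries in
$A$. So the determinant $\delta$ of $E_k$ on $R^{\ot(k-1)}(a)$ lies in $A^\times$.
By Proposition \ref{prop:root}, the determinant of $\gamma\theta$ on this space is
$\delta^{-k}$. As $\gamma$ and $\theta$ commute, Lemma \ref{lem:eigen} gives
\[
f(a)\dim R^{\ot(k-1)}(a)=-k\,\ell([\delta])\in k\Z .
\]
In other words, $D_f(r^{k-1})\equiv0\pmod k$ for all $k\geq2$.

Take for $k$ an odd prime $p>\dim R$. By \eqref{eq:leibniz} we get
$r^{p-3}P_f(r)\equiv0\pmod p$. The Laurent polynomials over $\Z/p\Z$ form a domain,
in which $r\neq0$. So $p$ divides all the coefficients of $P_f(r)$. This holds for
infinitely many $p$, whence $P_f(r)=0$.
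\end{proof}

We now show that such an equation has only degenerate solutions. Recall that the
Newton polytope of a Laurent polynomial is the convex hull of its exponents.

\begin{lema}\label{lem:polytope}
Let $y\neq0$ be a Laurent polynomial over $\Q$ with $D_f(1/y)=0$. Then $f(-a)=0$
for all $a$ in the affine hull of the Newton polytope of $y$.
\end{lema}

\begin{proof}
We use induction on the dimension $d$ of the polytope. If $d=0$, then $y$ is a
multiple of some $t^a$, and $D_f(t^{-a})=f(-a)t^{-a}$.

If $d=1$, then $y=t^ah(t^b)$, where $b\neq0$ and $h$ is a nonconstant polynomial in
one variable with $h(0)\neq0$. Write $1/h(x)=\sum_{j\geq0}\alpha_jx^j$. The
equation $D_f(1/y)=0$ becomes
\[
\sum_{j\geq0}\alpha_j\,f(-a+jb)\,x^j=0 .
\]
Since $1/h$ is not a polynomial, infinitely many $\alpha_j$ are nonzero. So $f$
vanishes on the whole line through $-a$ with direction $b$.

Let $d\geq2$. A facet $F$ of the polytope is the set where some linear form
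$\varphi$ attains its maximum $M$. Let $y_F$ be the sum of the terms of $y$ with
exponent in $F$. The operators $\partial_i$ and $D_f$ multiply each monomial by a
scalar. Hence $P_f(y_F)$ is the sum of the terms of $P_f(y)$ on whose exponents
$\varphi$ equals $2M$, and so $P_f(y_F)=0$. By induction, $f(-a)$ vanishes on the
affine hull of $F$.

The polytope has at least $d+1\geq3$ facets, and they span distinct hyperplanes in
its affine hull. A polynomial of degree at most $2$ on an affine space which
vanishes on three distinct hyperplanes is zero.
\end{proof}

\begin{cor}\label{cor:vanish}
$B(a,a)=0$ and $L(a)=0$ for all $a\in\Lambda$.
\end{cor}

\begin{proof}
The exponents of $r$ generate $\Lambda$ and include $0$, the weight of $1\in R$.
So their affine hull is the whole space. By Proposition \ref{prop:pde} and Lemma
\ref{lem:polytope}, $\ell(B(a,a)+L(a))=0$ for all $\ell$ and all $a\in\Lambda$.
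Thus $B(a,a)+L(a)=0$, and replacing $a$ by $-a$ gives $B(a,a)-L(a)=0$.
\end{proof}

\section{Braided Hopf algebras over arbitrary groups}

In this section $G$ is any group and $R$ is a finite dimensional braided Hopf
algebra over $G$. We write $c$ for the braiding of $R\ot R$.

\subsection{The eigenvalues of the antipode and of the braiding}

\begin{theorem}\label{thm:roots}
The operators $S$ and $c$ are quasi-unipotent, and so are $\theta$ and $\gamma$ on
every tensor power of $R$.
\end{theorem}

\begin{proof}
We may assume that the support generates $G$. The statement on $\theta$ and
$\gamma$ follows from Lemma \ref{lem:eigen} and Corollary \ref{cor:vanish}. By
\eqref{eq:gamma} and \eqref{eq:balance}, $S^2=\theta\gamma$ and
$c^2=\theta_{R\ot R}(\theta\ot\theta)^{-1}$. In each product the two factors
commute and are quasi-unipotent.
\end{proof}

The following well known example shows that the group algebra cannot be replaced by
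an arbitrary Hopf algebra.

\begin{example}\label{ex:hecke}
Let $q\in\Bbbk^\times$ have infinite order. On a space with basis $x,y$ consider
the braiding of Hecke type
\begin{align*}
c(x\ot x)&=-x\ot x, & c(x\ot y)&=-y\ot x,\\
c(y\ot y)&=-y\ot y, & c(y\ot x)&=-q\,x\ot y+(q-1)\,y\ot x .
\end{align*}
It is rigid, so it comes from a Yetter--Drinfeld module over some Hopf algebra
\cite{T2}. Its Nichols algebra has basis $1,x,y,xy$ and relations $x^2=y^2=0$,
$yx=-q\,xy$. The antipode is braided antimultiplicative and negates $x$ and $y$.
Hence $S(xy)=-yx=q\,xy$, and $S$ is not quasi-unipotent.
\end{example}

\subsection{Reduction to finite groups}
In the situation of Theorem \ref{thm:roots}, the elements of the support need not
act quasi-unipotently.

\begin{example}\label{ex:plane}
Take the diagonal braiding with $q_{11}=q_{22}=-1$ and $q_{12}=q_{21}^{-1}=q$,
realized over $\Z^2$. Its Nichols algebra has dimension $4$ for every
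$q\in\Bbbk^\times$, and the degree of the first generator acts on the second by $q$.
\end{example}

In this example the parameter can be removed by a twist, in the sense familiar from
Nichols algebras of diagonal type \cite{AS}. We recall the construction. Let
$\Lambda$ be the lattice of Subsection \ref{subsec:weights}, for the subgroup
generated by the support, and let $\sigma:\Lambda\times\Lambda\to\Bbbk^\times$ be a
bicharacter. Let $J$ be the operator on $R\ot R$ which multiplies $R(a)\ot R(b)$ by
$\sigma(a,b)$. If $\mu$ and $\Delta$ are the product and coproduct of $R$, then the
\emph{twist} $R^\sigma$ is the space $R$ with product $\mu J$, coproduct
$J^{-1}\Delta$ and braiding $J^{-1}cJ$. Its unit, counit and antipode are those of
$R$.

\begin{theorem}\label{thm:twist}
Assume that $\Bbbk$ has positive characteristic or that $G$ acts completely
reducibly on $R$. Then some twist $R^\sigma$ is a braided Hopf algebra over a
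finite group, with the same operator $\theta$ as $R$.
\end{theorem}

\begin{proof}
The subgroup generated by the support is normal in $G$. By Clifford's theorem we
may assume that it is $G$, and that $Z$ acts diagonalizably if the characteristic
is zero.

By Corollary \ref{cor:vanish}, $B$ is alternating on $\Lambda$. Let
$e_1,\dots,e_s$ be a basis of $\Lambda$. Choose $\sigma$ with
$[\sigma(e_i,e_j)]=-B(e_i,e_j)$ for $i<j$ and $\sigma(e_i,e_j)=1$ for $i\geq j$.
Then $\omega(a,b)=\sigma(a,b)\sigma(b,a)^{-1}$ satisfies $[\omega(a,b)]=-B(a,b)$.

Give $R_g\cap R(a)$ the degree $(g,a)$, and let $(g,a)\in G\times\Lambda$ act on
$R(b)$ by $\omega(a,b)g$. The resulting braiding is $J^{-1}cJ$, and $R^\sigma$ is a
braided Hopf algebra over $G\times\Lambda$. Since $\omega(a,a)=1$, the operator
$\theta$ is unchanged. Let $G'\subseteq G\times\Lambda$ be generated by the support
of $R^\sigma$.

Let $(g,a)\in G'$. The component of $a$ in $Z\ot\Q$ is the class of $g^n$, because
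this is true for the generators of $G'$. So if $R_h^\xi\neq0$ has weight $b$, then
$nB(a,b)=[\xi(g^n)]$. The only eigenvalue of $(g,a)^n$ on $R_h^\xi$ is
$\omega(a,b)^n\xi(g^n)$, which is therefore a root of unity. A quasi-unipotent
operator has finite order if it is diagonalizable or if the characteristic is
positive. Thus every element of $G'$ acts with finite order.

The central subgroup $C=G'\cap(Z\times\Lambda)$ has finite index in $G'$, so it is
finitely generated. Its image in $\GL(R)$ is then a finitely generated abelian
torsion group, hence finite. So the kernel $C_0$ of its action is central and of
finite index in $G'$. Reading degrees modulo $C_0$, we obtain $R^\sigma$ as a
braided Hopf algebra over $G'/C_0$.
\end{proof}

\subsection{A bound in terms of the dimension}
Since Theorem \ref{thm:roots} holds for every group and every field, it applies at
the generic points of a universal family. A similar use of families appears in
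\cite{EG2}.

\begin{theorem}\label{thm:bound}
For every $m\geq1$ there is an integer $N=N(m)\geq1$ with the following property.
For every $\Bbbk$, every group $G$ and every braided Hopf algebra $R$ of dimension
$m$ over $G$, the operators $S^N$, $\theta^N$ and $c^N$ are unipotent. Moreover:
\begin{enumerate}
\item[$(i)$] If $\Bbbk$ has characteristic zero and $G$ acts completely reducibly
on $R$, for example if $G$ is finite, then $S^N=\theta^N=\id$ and $c^N=\id$.
\item[$(ii)$] If $\Bbbk$ has characteristic $p>0$, then the orders of $S$, $\theta$
and $c$ divide $Np^e$ whenever $p^e\geq m^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a homogeneous basis $x_1,\dots,x_m$ of $R$, with degrees $g_1,\dots,g_m$.
Let $\widetilde G$ be the group with generators $\tilde g_1,\dots,\tilde g_m$ whose
defining relations are those equations of the forms
\[
g_i=1,\qquad g_i=g_j,\qquad g_ig_j=g_l,\qquad g_ig_jg_i^{-1}=g_l
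\]
which hold in $G$. Let $\widetilde G$ act on $R$ through the homomorphism
$\tilde g_i\mapsto g_i$, and give $x_i$ the degree $\tilde g_i$. The relations of
the last form make $R$ a Yetter--Drinfeld module over $\widetilde G$. The other
relations ensure that the structure maps preserve degrees. So $R$ is a braided Hopf
algebra over $\widetilde G$, with the same $S$, $\theta$ and $c$. For given $m$
only finitely many presentations can occur, and it suffices to find $N$ for each of
them.

Fix such a presentation. Take indeterminates for the structure constants of the
unit, counit, product, coproduct and antipode, and for the matrix entries of the
$\tilde g_i^{\pm1}$. The condition that these define a braided Hopf algebra over
$\widetilde G$, with $x_i$ of degree $\tilde g_i$, is a system of polynomial
equations over $\Z$. Let $\mathcal O$ be the quotient of the polynomial ring by
these equations. There are matrices over $\mathcal O$ representing $S$, $\theta$
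and $c$. Every $R$ with the given presentation arises from a ring homomorphism
$\mathcal O\to\Bbbk$.

The ring $\mathcal O$ is noetherian, so it has finitely many minimal primes
$\mathfrak p$. Apply Theorem \ref{thm:roots} over the algebraic closure of the
fraction field of each $\mathcal O/\mathfrak p$. We obtain one integer $N$ such
that
\[
(X^N-\id)^{m^2}\equiv0\pmod{\mathfrak p}\qquad\text{for }X=S,\ \theta,\ c
\]
and for all minimal primes $\mathfrak p$. The kernel of a homomorphism
$\mathcal O\to\Bbbk$ contains a minimal prime. Hence $(X^N-\id)^{m^2}=0$ for every
$R$. This proves the first statement and $(ii)$.

For $(i)$ it is enough to show that $S$, $\theta$ and $c$ have finite order, since
in characteristic zero a unipotent operator of finite order is the identity.
Twisting preserves $S$ and conjugates $c$, so by Theorem \ref{thm:twist} we may
assume that $G$ is finite. Then $\theta$ has finite order on $R$ and on $R\ot R$,
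and so does $c$ by \eqref{eq:balance}. The bosonization is finite dimensional, so
$\gamma$ has finite order by \cite{R1}. By \eqref{eq:gamma}, so does $S$.
\end{proof}

For ordinary Hopf algebras with a projection onto a group algebra, the order of the
antipode is thus bounded in terms of the index.

\begin{cor}\label{cor:index}
Let $H$ be a finite dimensional Hopf algebra in characteristic zero. Suppose that
$H$ has a Hopf algebra projection onto a Hopf subalgebra $\Bbbk G$ and that
$\dim H=m|G|$. Then $S_H^{2N(m)}=\id$.
\end{cor}

\begin{proof}
By \cite{R2}, $H=R\#\Bbbk G$ with $\dim R=m$. The algebra automorphism $S_H^2$
fixes $G$ and equals $\theta^{-1}S^2$ on $R$. Now apply Theorem
\ref{thm:bound}$(i)$.
\end{proof}

We also obtain a counterpart of Sommerh\"auser's theorem, with a stronger
arithmetic hypothesis but with no condition on the structure of $R$ or of $G$.

\begin{cor}\label{cor:symmetric}
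Let $\Bbbk$ have characteristic zero, let $\dim R=m$, and let $G$ be finite of
order prime to $N(m)$. Then $\theta=\id$ and $c^2=\id$.
\end{cor}

\begin{proof}
The orders of $\theta$ and $c^2$ divide $|G|$, by the definition of $\theta$ and
\eqref{eq:balance}. They also divide $N(m)$.
\end{proof}

\begin{remark}\label{rem:open}
Two questions remain open. The first is the size of $N(m)$. If $q$ has order $m$,
the quantum line $\Bbbk[x]/(x^m)$ with $c(x\ot x)=q\,x\ot x$ shows that $m$ divides
$N(m)$. We do not know whether the order of $c^2$ always divides $\dim R$ in the
situation of Theorem \ref{thm:bound}$(i)$. The second is whether complete
reducibility can be dropped there. By Theorem \ref{thm:roots}, the only possible
obstruction is a nontrivial Jordan block.
\end{remark}

\end{document}
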